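\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{odd}}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
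\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem*{Definition}{Definition}
\newtheorem*{Example}{Example}

\begin{document}

\title{Support Varieties, Asymptotic Cones and Baby Verma Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a semisimple, simply connected group whose characteristic exceeds the Coxeter number. We determine the
support variety of every baby Verma module $Z(\lambda)$ of the first Frobenius kernel of $G$: it is the asymptotic
cone of the Borel orbit of a semisimple element attached to $\lambda$. Its components are orbital varieties, and they
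are found by expanding a product of roots in Joseph polynomials. The result extends to modules induced from Weyl
modules of Levi subgroups. Lusztig's character formula is not assumed.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}
Let $G$ be a semisimple, simply connected algebraic group over an algebraically closed field $k$, whose characteristic
$p$ is larger than the Coxeter number $h$. We fix a Borel subgroup $B=TU$ and write $\fg,\ft,\fu$ for the Lie algebras
of $G,T,U$. Every finite-dimensional module $M$ of the first Frobenius kernel $G_1$ has a support variety $\cV(M)$, a
closed cone in the nullcone $\cN\subseteq\fg$. A non-zero element $x\in\cN$ lies in $\cV(M)$ exactly when $M$ is not
free over $k[x]/(x^p)$, see \cite{FP2}.

There are two families of standard modules for which one would like to know this variety. For the Weyl modules and
their duals, Jantzen \cite{Ja1} conjectured, and Nakano-Parshall-Vella \cite{NPV} proved, that it is the closure of a
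Richardson orbit $\cO_\lambda$. This orbit is determined by the subsystem
\[ \Psi_\lambda:=\{\alpha\in\Psi \ ; \ \langle\lambda+\rho,\alpha^\vee\rangle\in p\ZZ\} \]
of the root system $\Psi$. The second family consists of the baby Verma modules
\[ Z(\lambda):=\Dist(G_1)\otimes_{\Dist(B_1)}k_\lambda. \]
Here \cite{NPV} yields the inclusion $\cV(Z(\lambda))\subseteq\fu\cap\overline{\cO}_\lambda$ and describes the
intersections of $\cV(Z(\lambda))$ with standard Levi subalgebras. Farnsteiner and R\"ohrle \cite{FR} give a reduction
procedure for higher Frobenius kernels, and periodic baby Verma modules are studied in \cite{Fa}. To our knowledge, the
problem of finding $\cV(Z(\lambda))$ for arbitrary $\lambda$ has remained open. A dimension count, which settles the
case of Weyl modules, cannot succeed here: the variety is only $B$-stable, it may be reducible, and it varies within a
block. We solve the problem as follows.

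\begin{thm*} Let $\lambda\in X(T)$, and let $t_\lambda\in\ft$ be any element for which
$\{\alpha\in\Psi \ ; \ d\alpha(t_\lambda)=0\}=\Psi_\lambda$.

{\rm (1)} \ The variety $\cV(Z(\lambda))$ is the asymptotic cone of the adjoint orbit $B\cdot t_\lambda$.

{\rm (2)} \ There is a unique expansion
\[ \prod_{\alpha\in\Psi_\lambda,\ \alpha>0}\alpha \ = \ \sum_D m_DJ_D \]
in the Joseph polynomials $J_D$ of the orbital varieties $D$ of $\cO_\lambda$. The irreducible components of
$\cV(Z(\lambda))$ are precisely those $D$ for which $m_D\ne0$. \end{thm*}

Our use of torus weights has a precedent in the work of Farnsteiner \cite{Fa}. Given an indecomposable $G_rT$-module $M$ of complexity
$1$, he uses a one-parameter subgroup to find a cohomology class of weight $-p^r\alpha$, and Carlson's construction
turns this class into an isomorphism between a Heller shift of $M$ and $M\otimes k_{p^r\alpha}$. Periodicity thus
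disappears once weights are recorded, and comparing weights gives exact periods. We also record weights, but in arbitrary
complexity, using the classes of weight $-p\alpha$ for all positive roots at once. Every weight then occurs in only
finitely many degrees of $\Ext^\ast_{G_1}(Z(\lambda),M)$, so this module has an Euler character. Its leading term shows
that the asymptotic cone is contained in $\cV(Z(\lambda))$.

The reverse inclusion is harder. The Euler character does not detect small components, nor components along which even
and odd cohomology cancel. We exclude both by constructing enough complexes $N$ for which
$\Ext^\ast_{G_1}(Z(\nu),N)$ is free over $k[\fu]$ for every $\nu$ linked to $0$, and by iterating Carlson's
construction.

Section \ref{S:AC} contains the geometry, and Section \ref{S:W} computes the Euler character. After preparations in
Section \ref{S:TF}, the complexes just mentioned are constructed in Section \ref{S:EC}. The theorem is proved in
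Section \ref{S:BV}. In Section \ref{S:PS} we treat weights of depth $r$ for the higher kernels $G_r$, and we derive a
formula that has baby Verma modules and Weyl modules as its extreme cases:

\begin{thm*} Let $P\supseteq B$ be a parabolic subgroup, and let $\Delta_L(\lambda)$ be a Weyl module of its Levi
factor $L\supseteq T$. The support variety of $\Dist(G_1)\otimes_{\Dist(P_1)}\Delta_L(\lambda)$ is the asymptotic cone
of $P\cdot t_\lambda$. \end{thm*}

\noindent
We make no claim for $p\le h$, or for $G_r$ and weights of depth less than $r$.

\medskip
Our general reference is \cite{Ja2}. The positive roots $\Psi^+$ are those of $\fu$, their number is $n$, and $\Sigma$
is the set of simple roots. The Weyl group $W$ and the affine Weyl group $W_p=W\ltimes p\ZZ\Psi$ act on $X(T)$ by the
dot action. We put $\Psi_\lambda^+:=\Psi_\lambda\cap\Psi^+$ and $c(\lambda):=|\Psi_\lambda^+|$.

As $p>h$, the prime $p$ is good and does not divide $[X(T):\ZZ\Psi]$. Hence $\Psi_\lambda=w(\Psi\cap\ZZ I)$ for some
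$w\in W$ and $I\subseteq\Sigma$, cf.\ \cite[\S6]{NPV}, and a general element of
$w(\bigcap_{\alpha\in I}\ker d\alpha)$ can serve as $t_\lambda$. If $\fu_I$ is the nilradical of the standard parabolic
subalgebra defined by $I$, then $\cO_\lambda$ is the dense orbit of the closed set $G\cdot\fu_I$. Its dimension is
$2(n-c(\lambda))$.

The Weyl module and the induced module with highest weight $\nu$ are denoted by $\Delta(\nu)$ and $\nabla(\nu)$, and
$\hZ(\nu)$ is the baby Verma module of $G_1T$, with simple top $\widehat{L}(\nu)$. Complexes of representations are
bounded and have finite-dimensional terms. We write $\cD_\lambda$ for the bounded derived category of those
finite-dimensional $G$-modules whose composition factors have highest weights in $W_p\cdot\lambda$. As a triangulated
category, it is generated by the $\Delta(\nu)$ it contains, and also by the $\nabla(\nu)$. The sign $\equiv$ always
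means congruence modulo $2$.

\section{Asymptotic Cones and Orbital Varieties}\label{S:AC}
Let $Y\subseteq\fg$ be closed and irreducible. Its {\it asymptotic cone} $\As(Y)$ is the zero set of the top degree
forms of the polynomials vanishing on $Y$. Equivalently, it is the cone over the intersection of the closure
$\overline{Y}\subseteq\PP(\fg\oplus k)$ with the hyperplane at infinity. Thus $\As(Y)$ is equidimensional of dimension
$\dim Y$, is unchanged when $Y$ is translated, and lies in every closed cone containing $Y$.

We recall the formalism of multidegrees, see \cite[Chap.~8]{MS}. For a finitely generated $X(T)$-graded
$k[\fu]$-module $F$, the element
\[ K(F):=\ch F\cdot\prod_{\alpha\in\Psi^+}(1-e^{-\alpha}) \]
belongs to $\ZZ[X(T)]$. We expand it in the completed symmetric algebra of $X(T)\otimes\QQ$ by means of
$e^\sigma=\sum_j\sigma^j/j!$. If $D\subseteq\fu$ is closed, irreducible and $T$-stable of codimension $c$, then its
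{\it Joseph polynomial} $J_D$ is the term of degree $c$ of $K(k[D])$. It coincides with the class of $D$ in the
$T$-equivariant Chow ring of $\fu$. Whenever $\supp F$ has codimension at least $c$, we have
\begin{equation}\label{E:MD}
K(F)=\sum_{\operatorname{codim}D=c}\len(F_D)\,J_D+(\text{terms of degree}>c),
\end{equation}
where $F_D$ is the localization at the generic point of $D$.

The Springer map $\pi:G\times^B\fu\lra\cN$ is semismall, so that $\dim(\cO\cap\fu)\le\frac12\dim\cO$ for each of the
finitely many nilpotent orbits $\cO$, see \cite[\S10]{Ja3}. The closures of the components of $\cO\cap\fu$ of dimension
$\frac12\dim\cO$ are the {\it orbital varieties} of $\cO$. It follows that an irreducible closed subset of
$\fu\cap\overline{\cO}_\lambda$ has codimension at least $c(\lambda)$ in $\fu$, with equality only for the orbital
varieties of $\cO_\lambda$.

In characteristic zero, the next lemma goes back to Joseph \cite{Jo} and Hotta \cite{Ho}. We derive it from the theorem
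of Borho-MacPherson, which is available in our characteristic.

\begin{Lemma}\label{AC1} The Joseph polynomials of the orbital varieties of a nilpotent orbit $\cO$ are linearly
independent over $\QQ$. \end{Lemma}

\begin{proof} Write $\dim\cO=2(n-c)$, and use $\ell$-adic cohomology with $\ell\ne p$. An orbital variety $D$ is
$B$-stable, and the class of $G\times^BD$ in $\HH^{2c}(G\times^B\fu)\cong\HH^{2c}(G/B)$ is the image of $J_D$ under the
characteristic homomorphism. It therefore suffices to show that these classes are independent.

Let $\cN':=\cN\setminus(\overline{\cO}\setminus\cO)$, let $i:\cO\lra\cN'$ be the closed embedding, and put
$A:=(R\pi_\ast\overline{\QQ}_\ell)|_{\cN'}$. By \cite{BM}, see also \cite[\S13]{Ja3}, the complex $A[2n]$ is a direct
sum of intersection complexes of local systems on orbits. Hence $i^!A$ lives in degrees $\ge2c$, and only the summands
supported on $\cO$ contribute to $\cH^{2c}(i^!A)$ and $\cH^{2c}(i^\ast A)$. The canonical map between these two sheaves
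is thus an isomorphism, and the composite
\[ \HH^{2c}_{\pi^{-1}(\cO)}(\pi^{-1}(\cN'))=\HH^0(\cO,\cH^{2c}(i^!A))\lra\HH^{2c}(\pi^{-1}(\cN'))
\lra\HH^0(\cO,\cH^{2c}(i^\ast A)) \]
is bijective. In particular, the first arrow is injective. Its source has a basis consisting of the classes of the
components of $\pi^{-1}(\cO)=G\times^B(\cO\cap\fu)$ of codimension $c$. These are sent to the restrictions of the
classes of the $G\times^BD$. \end{proof}

\begin{Proposition}\label{AC2} The irreducible components of $C_\lambda:=\As(B\cdot t_\lambda)$ are orbital varieties
of $\cO_\lambda$. There is a unique expansion $\prod_{\alpha\in\Psi_\lambda^+}\alpha=\sum_Dm_DJ_D$ over the orbital
varieties of $\cO_\lambda$, and $m_D\ne0$ if and only if $D\subseteq C_\lambda$. In particular, $C_\lambda$ depends only
on $\Psi_\lambda$. \end{Proposition}

\begin{proof} Put $t:=t_\lambda$ and $c:=c(\lambda)$. The set $B\cdot t=U\cdot t\subseteq t+\fu$ is an orbit of a
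connected unipotent group, so it is closed, irreducible and smooth. The root subgroups of the elements of
$\Psi_\lambda$ fix $t$, whence $\dim B\cdot t\le n-c$. The tangent space at $t$ contains
$[\fu,t]=\bigoplus_{\alpha\in\Psi^+\setminus\Psi_\lambda}\fg_\alpha$, and therefore equals this space.

Let $w$ and $I$ be as in the introduction, and put $t':=w^{-1}(t)$. The space $kt'+\fu_I$ is stable under a parabolic
subgroup. Thus $G\cdot(kt'+\fu_I)$ is a closed cone containing $B\cdot t$, and its nilpotent elements lie in
$G\cdot\fu_I$. Hence $C_\lambda\subseteq\fu\cap\overline{\cO}_\lambda$. As $C_\lambda$ has pure dimension $n-c$, the
first claim follows.

The variety $Y:=B\cdot t-t\subseteq\fu$ is $T$-stable and smooth at $0$. The weight spaces of $k[Y]$ are
finite-dimensional, so the filtration by powers of the maximal ideal of $0$ gives
$\ch k[Y]=\prod_{\alpha\in\Psi^+\setminus\Psi_\lambda}(1-e^{-\alpha})^{-1}$. The graded algebra $F$ associated to the
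degree filtration of $k[Y]$ has the same character, and its support is $C_\lambda$. Consequently,
$K(F)=\prod_{\alpha\in\Psi_\lambda^+}(1-e^{-\alpha})$, and (\ref{E:MD}) yields the expansion, with $m_D=\len(F_D)$.
It is unique by Lemma \ref{AC1}. \end{proof}

\section{Weights of Cohomology Classes}\label{S:W}
By Friedlander-Parshall \cite{FP1} and Andersen-Jantzen \cite{AJ}, the rings
\[ R:=\HH^\ast(G_1,k) \quad\text{and}\quad S:=\HH^\ast(B_1,k) \]
are the Frobenius twists of $k[\cN]$ and $k[\fu]$, with linear forms in degree $2$, and $R\lra S$ is the restriction of
functions. We identify their spectra with $\cN$ and $\fu$. The coordinate function of $\fg_\alpha\subseteq\fu$
corresponds to a class $z_\alpha\in S$ of degree $2$ and weight $-p\alpha$.

For complexes $M,M'$ of $G_1$-modules, $\Ext^\ast_{G_1}(M,M')$ is a finitely generated $R$-module. By definition,
$\cV(M)$ is the support of $\Ext^\ast_{G_1}(M,M)$. The support of $\Ext^\ast_{G_1}(M,M')$ lies in $\cV(M)\cap\cV(M')$.
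We shall study the finitely generated $S$-modules
\[ E_\lambda(M):=\Ext^\ast_{G_1}(\hZ(\lambda),M)\cong\HH^\ast(B_1,M\otimes k_{-\lambda}), \]
on which $R$ acts through $S$. For $w\in W$ and $\gamma\in X(T)$, the computation of \cite[\S2]{AJ} shows that
\begin{equation}\label{E:AJ}
E_{w\cdot0+p\gamma}(k)\ \text{ is a free $S$-module with one generator, of degree } \ell(w).
\end{equation}

\begin{Lemma}\label{W1} Let $\lambda\in X(T)$.

{\rm (1)} \ For $M\in\cD_\lambda$ we have $\supp E_\lambda(M)\subseteq\fu\cap\overline{\cO}_\lambda$.

{\rm (2)} \ $\cV(Z(\lambda))=\bigcup_{M\in\cD_\lambda}\supp E_\lambda(M)$. \end{Lemma}

\begin{proof} (1) It is enough to consider $M=\nabla(\nu)$ with $\nu\in W_p\cdot\lambda$ dominant. Then $\Psi_\nu$ is
conjugate to $\Psi_\lambda$, and $\cV(\nabla(\nu))=\overline{\cO}_\lambda$ by \cite[(6.2.1)]{NPV}.

(2) By the linkage principle, a composition factor of $\hZ(\lambda)$ has the form $L(\nu_0)\otimes k_{p\nu_1}$, with
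$\nu_0$ restricted and $\nu_0+p\nu_1\in W_p\cdot\lambda$. Choose a dominant weight $\nu_1'\in\nu_1+\ZZ\Psi$. The simple
$G$-module $L(\nu_0+p\nu_1')$ belongs to $\cD_\lambda$, and over $G_1$ it is a sum of copies of $L(\nu_0)$. The support
of $\Ext^\ast_{G_1}(Z(\lambda),Z(\lambda))$ is thus contained in the union. The other inclusion was noted above.
\end{proof}

Given a graded $R$-module $F=F^\ev\oplus F^\od$ which has finite length at the generic point of an irreducible variety
$D$, we put
\[ e_D(F):=\len(F^\ev_D)-\len(F^\od_D). \]

\begin{Proposition}\label{W2} For every $M\in\cD_\lambda$ there is $a\in\QQ$ such that $e_D(E_\lambda(M))=a\,m_D$ for
all orbital varieties $D$ of $\cO_\lambda$. \end{Proposition}

\begin{proof} Put $c:=c(\lambda)$, and let $\ch M$ be the alternating sum of the characters of the terms of $M$. The
weights of the augmentation ideal of $k[U_1]$ are negative. Hence the normalized Hochschild complex computing
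$\HH^\ast(U_1,M\otimes k_{-\lambda})$ has finite-dimensional weight spaces, and
\[ \sum_i(-1)^i\ch\HH^i(U_1,M\otimes k_{-\lambda})=\frac{e^{-\lambda}\ch M}{\ch k[U_1]}
=\frac{e^{-\lambda-\rho}A}{\prod_{\alpha\in\Psi^+}(1-e^{-p\alpha})}, \]
where $A:=\ch M\cdot\sum_{w\in W}(-1)^{\ell(w)}e^{w\rho}$ is anti-invariant under $W$. Let $A'$ be the sum of those
terms of $A$ whose exponents lie in $\lambda+\rho+pX(T)$. Passage to $T_1$-invariants gives
\[ \bigl(\ch E_\lambda(M)^\ev-\ch E_\lambda(M)^\od\bigr)\prod_{\alpha\in\Psi^+}(1-e^{-p\alpha})=e^{-\lambda-\rho}A'. \]
By Lemma \ref{W1}(1) and (\ref{E:MD}), the term of degree $c$ on the left is $p^c\sum_De_D(E_\lambda(M))J_D$, the sum
being taken over the orbital varieties of $\cO_\lambda$.

For $\alpha\in\Psi_\lambda$, the reflection $s_\alpha$ preserves the coset $\lambda+\rho+pX(T)$, so that
$s_\alpha(A')=-A'$. Each homogeneous term of the expansion of $A'$ is therefore divisible by
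$\prod_{\alpha\in\Psi_\lambda^+}\alpha$. It follows that the term of degree $c$ on the right is a rational multiple of
this product. Now apply Proposition \ref{AC2} and Lemma \ref{AC1}. \end{proof}

\section{Translation Functors}\label{S:TF}
Put $\Lambda:=W_p\cdot0$, let $\Lambda^+$ be its subset of dominant weights, and define
\[ d(\nu):=\sum_{\alpha\in\Psi^+}\lfloor\langle\nu+\rho,\alpha^\vee\rangle/p\rfloor \qquad (\nu\in X(T)). \]
For $w\in W$ and $\gamma\in\ZZ\Psi$ we have $d(w\cdot0+p\gamma)\equiv\ell(w)$.

Let $\mu$ be a weight in the closure of the fundamental alcove. The translation functors $T_0^\mu$ and $T_\mu^0$ are
exact and adjoint to each other on both sides. They are defined for $G$ and for $G_1T$, compatibly with restriction,
see \cite[(II.7.6), (II.9.22)]{Ja2}. If $M,M'$ are complexes of $G_1T$-modules in one linkage class, then the equality
$pX(T)\cap\ZZ\Psi=p\ZZ\Psi$ implies
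\[ \Ext^\ast_{G_1}(M,M')=\bigoplus_{\gamma\in\ZZ\Psi}\Ext^\ast_{G_1T}(M,M'\otimes k_{p\gamma}). \]
As in \cite{Fa}, we regard a class $\zeta\in R$ of degree $2i$ and weight $-p\gamma$ as a morphism over $G_1T$, so that
it acts through a natural transformation
\[ \zeta_M:M\lra M\otimes k_{p\gamma}[2i]. \]
A translation functor is a direct summand of the tensor product with a $G$-module. It commutes with the shifts by
$p\ZZ\Psi$ and with these transformations. Its adjunctions thus induce isomorphisms of $R$-modules on
$\Ext^\ast_{G_1}$.

\begin{Lemma}\label{TF1} Let $\lambda\in W_p\cdot\mu$ and $c:=c(\lambda)$. The module $Q:=T_\mu^0\hZ(\lambda)$ has a
filtration
\[ Q=Q_0\supseteq Q_1\supseteq\dots\supseteq Q_{c+1}=(0) \]
such that $Q_j/Q_{j+1}$ is a direct sum of modules $\hZ(\nu)$ with $\nu\in\Lambda$ and $d(\nu)=d(\lambda)-c+j$.
\end{Lemma}

\begin{proof} By \cite[(II.9.22)]{Ja2}, $Q$ is filtered by the modules $\hZ(\nu)$, where $\nu$ runs through the elements
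of $\Lambda$ whose alcove contains $\lambda$ in its closure. For such $\nu$, the summand of $d(\nu)$ indexed by $\alpha$
equals that of $d(\lambda)$ if $\alpha\notin\Psi_\lambda$, and it is equal or smaller by one otherwise. Thus
$d(\lambda)-c\le d(\nu)\le d(\lambda)$.

Suppose that $\Ext^1_{G_1T}(\hZ(\nu),\hZ(\nu'))\ne(0)$. By reciprocity \cite[(II.11.4)]{Ja2}, the kernel of the
projective cover of $\hZ(\nu)$ is filtered by modules $\hZ(\tau)$ with $\tau\ne\nu$ and
$[\hZ(\tau):\widehat{L}(\nu)]\ne0$. One of them admits a non-zero map to $\hZ(\nu')$, so that
$[\hZ(\nu'):\widehat{L}(\tau)]\ne0$. Strong linkage \cite[(II.9.15)]{Ja2} gives $\nu\uparrow\tau\uparrow\nu'$, and
\cite[(II.6.6)]{Ja2} implies $d(\nu)<d(\nu')$. We may therefore order the factors by the value of $d$, with the largest
value at the bottom, and the factors sharing one value form a direct sum. \end{proof}

Now let $s\in W_p$ be the reflection in a wall of the fundamental alcove. Choose a weight $\mu_s$ in the closure of this
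alcove with stabilizer $\{1,s\}$, cf.\ \cite[(II.6.3)]{Ja2}. For $\nu=x\cdot0\in\Lambda$ we put $\nu s:=xs\cdot0$, so
that $d(\nu s)=d(\nu)\pm1$. The wall-crossing functor $\Theta=\Theta_s:=T_{\mu_s}^0T_0^{\mu_s}$ comes with a unit
$\eta:\id\lra\Theta$ and a counit $\varepsilon:\Theta\lra\id$. On complexes we define
\[ \Theta^+M:=\Cone(\eta_M) \quad\text{and}\quad \Theta^-M:=\Cone(\varepsilon_M)[-1]. \]
Under the isomorphisms
\[ \Hom(\Theta M,N)\cong\Hom(T_0^{\mu_s}M,T_0^{\mu_s}N)\cong\Hom(M,\Theta N), \]
composition with $\varepsilon_M$ corresponds to composition with $\eta_N$, and composition with $\eta_M$ corresponds to
composition with $\varepsilon_N$. Hence $\Theta^+$ and $\Theta^-$ are adjoint on both sides on the homotopy categories.
They preserve acyclic complexes, so the same holds for the derived categories.

\begin{Lemma}\label{TF2} {\rm (1)} \ For $\nu\in\Lambda$ there is a sign $\sigma$ with
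$\Theta^{-\sigma}\hZ(\nu)\cong\hZ(\nu s)$.

{\rm (2)} \ Let $\nu\in\Lambda^+$ and $Y\in\{\Delta,\nabla\}$. There is a sign $\sigma$ such that
$\Theta^{-\sigma}Y(\nu)\cong Y(\nu')[j]$ for some $\nu'\in\Lambda^+$ and $j\in\ZZ$ with $d(\nu')+j\equiv d(\nu)+1$.

{\rm (3)} \ Let $\nu,\sigma$ be as in {\rm (1)}, and let $N\in\cD_0$. Then
$E_\nu(\Theta^\sigma N)\cong E_{\nu s}(N)$ as graded vector spaces. If the second module is free over $S$, then so is
the first. \end{Lemma}

\begin{proof} (1) Write $\{\nu,\nu s\}=\{\nu_1,\nu_2\}$ with $d(\nu_1)<d(\nu_2)$. The functor $T_0^{\mu_s}$ takes both
$\hZ(\nu_i)$ to one and the same baby Verma module $\hZ(\tau)$, and there is an exact sequence
\[ (0)\lra\hZ(\nu_2)\lra T_{\mu_s}^0\hZ(\tau)\lra\hZ(\nu_1)\lra(0). \]
By adjunction, each of the two maps lies in a Hom-space isomorphic to $\Hom_{G_1T}(\hZ(\tau),\hZ(\tau))=k$. They are thus
non-zero multiples of $\eta$ and $\varepsilon$. Hence $\Theta^+\hZ(\nu_2)\cong\hZ(\nu_1)$ and
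$\Theta^-\hZ(\nu_1)\cong\hZ(\nu_2)$.

(2) If $\nu s$ is dominant, the same argument applies to the exact sequence of \cite[(II.7.19)]{Ja2} and to its
contravariant dual. It gives $\nu'=\nu s$ and $j=0$. Otherwise $\Theta Y(\nu)=(0)$ by \cite[(II.7.11)]{Ja2}, and
$\Theta^+Y(\nu)\cong Y(\nu)[1]$.

(3) The isomorphism is given by (1) and adjunction. We claim that it commutes with $\zeta^p$ for every homogeneous
weight vector $\zeta\in R$. Let $M$ be a complex of $G_1T$-modules in the linkage class of $0$. The distinguished
triangle relating $M$, $\Theta M$ and $\Theta^\sigma M$ is natural in $M$, and $\Theta(\zeta_M)=\zeta_{\Theta M}$.
Consequently,
\[ \delta:=\Theta^\sigma(\zeta_M)-\zeta_{\Theta^\sigma M} \]
is part of a morphism of triangles whose other two components vanish. This forces $\delta^2=0$. Since $\zeta$ acts
centrally, we obtain
\[ \Theta^\sigma(\zeta_M^p)=(\zeta_{\Theta^\sigma M}+\delta)^p=\zeta_{\Theta^\sigma M}^p, \]
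and the claim follows from the naturality of the adjunction.

The $z_\alpha$ lift to weight vectors of $R$. If $E_{\nu s}(N)$ is free and non-zero, then the $n$ elements $z_\alpha^p$
therefore form a regular sequence on $E_\nu(\Theta^\sigma N)$. A finitely generated graded $S$-module of depth $n$ is
free. \end{proof}

\section{Even Complexes}\label{S:EC}
The construction in this section is a derived version of the wall-crossing induction that Vogan \cite{Vo} and Andersen
\cite{An} apply to simple modules. For simple modules, the required parity amounts to Lusztig's character formula. By
admitting complexes we avoid this hypothesis, much as parity sheaves \cite{JMW} replace intersection complexes. The
freeness condition below is suggested by the tilting bundles of \cite{BMi} and the equivalences of \cite{AR}, although we
use no results of these papers.

For $N\in\cD_0$, let $\Gamma(N)=\Gamma^\ev(N)\oplus\Gamma^\od(N)$ be the tensor product of $E_0(N)$ with the field of
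fractions of $S$. The functor $\Gamma$ takes distinguished triangles to exact hexagons. We call a morphism $f$ of
$\cD_0$ {\it generically zero} if $\Gamma(f)=0$.

We have $E_0(\Theta_sN)\cong E_{\mu_s}(T_0^{\mu_s}N)$ and $c(\mu_s)=1$, so this module is torsion by Lemma \ref{W1}(1).
Hence
\begin{equation}\label{E:G}
\Gamma(\Theta N)=(0) \quad\text{and}\quad \Gamma(\Theta^{\pm}N)\cong\Gamma(N[\pm1]), \ \text{ naturally in } N.
\end{equation}
Every $\nu\in\Lambda^+\setminus\{0\}$ admits an $s$ with $\nu s\in\Lambda^+$ and $d(\nu s)=d(\nu)-1$, and then
$\Delta(\nu)\cong\Theta^-\Delta(\nu s)$. By induction, $\Gamma(\Delta(\nu))$ is concentrated in the parity of $d(\nu)$.

\begin{Definition} A complex $N\in\cD_0$ is called {\it even} if it has the following three properties:

(E1) \ For $\nu\in\Lambda$, the $S$-module $E_\nu(N)$ is free and lives in degrees $\equiv d(\nu)$.

(E2) \ For $\nu\in\Lambda^+$ and $i\not\equiv d(\nu)$, we have $\Hom_{\cD_0}(N,\nabla(\nu)[i])=(0)$.

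(E3) \ For $\nu\in\Lambda^+$ and $i\in\ZZ$, every generically zero morphism $\Delta(\nu)[i]\lra N$ is zero.
\end{Definition}

\begin{Example} The trivial module is even. Property (E1) is (\ref{E:AJ}). The other two hold because
$k=\Delta(0)=\nabla(0)$ and $\Gamma(k)\ne(0)$, while $\Ext^\ast_G(\Delta(\nu),\nabla(\nu'))$ is $k$, in degree $0$, for
$\nu=\nu'$ and vanishes otherwise. \end{Example}

The following argument is modeled on Ginzburg's proof \cite{Gi} that hypercohomology is faithful on pure complexes.

\begin{Lemma}\label{EC1} If $N$ is even, then $\varepsilon_N\circ\eta_N=0$ in $\cD_0$, for every $s$. \end{Lemma}

\begin{proof} Let $\cE$ be the smallest class of objects that is closed under extensions and contains the
$\Delta(\nu)[i]$ with $\nu\in\Lambda^+$ and $i\equiv d(\nu)$. The recognition theorem of Cline-Parshall-Scott
\cite[(2.4)]{CPS}, applied to a finite ideal of $\Lambda^+$, states that a complex with property (E2) belongs to $\cE$.
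Thus $N\in\cE$. Note that $\Gamma^\od$ vanishes on $\cE$.

We show that every generically zero morphism $f:M\lra N$ with $M\in\cE$ is zero. For the generators of $\cE$ this is
(E3). Let $M'\lra M\lra M''\lra M'[1]$ be a distinguished triangle such that the claim holds for $M',M''\in\cE$. Then $f$
vanishes on $M'$, so it factors through some $g:M''\lra N$. The map $\Gamma(M)\lra\Gamma(M'')$ is surjective for reasons
of parity. Hence $g$ is generically zero, and therefore zero.

By (\ref{E:G}), the endomorphism $\varepsilon_N\circ\eta_N$ is generically zero, and the lemma follows. \end{proof}

\begin{Proposition}\label{EC2} The even complexes generate the triangulated category $\cD_0$. \end{Proposition}

\begin{proof} Let $N$ be even, and fix $s$. By Lemma \ref{EC1}, the morphism $\eta_N$ factors as
$N\lra\Theta^-N\lra\Theta N$. Let $N'$ be a cone of the first arrow. Its definition and the octahedral axiom provide
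distinguished triangles
\[ \Theta^-N\lra N'\lra N[1]\lra \qquad\text{and}\qquad N[-1]\lra N'\lra\Theta^+N\lra. \]
Thus, for {\it either} sign $\sigma$, the complex $N'$ is an extension of $\Theta^\sigma N$ and an odd shift of $N$, in
some order. We verify that $N'[1]$ is even, each time choosing $\sigma$ according to Lemma \ref{TF2}.

(E1) By Lemma \ref{TF2}(3), the functor $E_\nu$ takes both outer terms to free modules living in degrees
$\equiv d(\nu)+1$. The connecting maps vanish, so $E_\nu(N')$ is an extension of these two modules.

(E2) By Lemma \ref{TF2}(2), the space
\[ \Hom_{\cD_0}(\Theta^\sigma N,\nabla(\nu)[i])\cong\Hom_{\cD_0}(N,\nabla(\nu')[i+j]) \]
vanishes unless $i\equiv d(\nu)+1$. The same is true with an odd shift of $N$ in place of $\Theta^\sigma N$, and hence
with $N'$.

(E3) Let $g:\Delta(\nu)[i]\lra\Theta^\sigma N$ be generically zero. By (\ref{E:G}), so is $\Theta^{-\sigma}(g)$. The
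adjoint morphism $\Delta(\nu')[i+j]\lra N$ factors through $\Theta^{-\sigma}(g)$, so it vanishes, and $g=0$. We thus have
a triangle $A\lra N'\lra A'\lra A[1]$ in which $A$ and $A'$ satisfy (E3) for the given $\nu$. By (\ref{E:G}), both
$\Gamma(A)$ and $\Gamma(A')$ are odd, so that $\Gamma(A)\lra\Gamma(N')$ is injective. A generically zero morphism
$\Delta(\nu)[i]\lra N'$ becomes zero in $A'$ and therefore lifts to $A$. The lift is generically zero, hence zero.

The triangles also show that $\Theta_sN$ lies in the triangulated category generated by $N$ and $N'$. Consequently, the
category generated by the even complexes is stable under all $\Theta_s$ and $\Theta_s^{\pm}$. As it contains
$k=\Delta(0)$, it contains $\Delta(\nu)$ for every $\nu\in\Lambda^+$. \end{proof}

\section{Varieties of Baby Verma Modules}\label{S:BV}
We fix $\lambda\in X(T)$, put $c:=c(\lambda)$, and let $\mu$ be the element of $W_p\cdot\lambda$ in the closure of the
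fundamental alcove.

\subsection{Codimension and parity}
The number $c$ is a lower bound for the codimension of the supports in Lemma \ref{W1}, and it also governs the length of
the filtration in Lemma \ref{TF1}. We exploit this coincidence by a variant of the class inequality of \cite{ABI},
arguing with Koszul objects as in \cite{BIKO}.

\begin{Proposition}\label{BV1} Let $N$ be even and $F:=E_\lambda(T_0^\mu N)$. Every irreducible component $D$ of
$\supp F$ is an orbital variety of $\cO_\lambda$, and $F_D$ is concentrated in the parity of $d(\lambda)-c$.
\end{Proposition}

\begin{proof} Let $Q=Q_0\supseteq\dots\supseteq Q_{c+1}=(0)$ be as in Lemma \ref{TF1}, and call the $Q_j/Q_{j+1}$ the
layers. By adjunction, $F\cong\Ext^\ast_{G_1}(Q,N)$ as $R$-modules. By (E1), the $S$-module $\Ext^\ast_{G_1}(Y,N)$ is
free for each layer $Y$.

Let $\fp\subseteq S$ be the homogeneous prime ideal of $D$, let $m$ be its height, and let $\fq\subseteq R$ be its
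preimage. Then $F_\fq$ is non-zero of finite length, and $m\ge c$ by Lemma \ref{W1}(1). Choose homogeneous elements
$\zeta_1,\dots,\zeta_m\in\fq$ whose images form a regular sequence in $S$. Starting with $N_0:=N$, we define distinguished
triangles of complexes of $G_1$-modules
\[ N_j\stackrel{g_j}{\lra}N_{j-1}\xrightarrow{\ \zeta_j^{a_j}\ }N_{j-1}[a_j\deg\zeta_j]\lra N_j[1]
\qquad(1\le j\le m). \]
By induction, $\Ext^\ast_{G_1}(Q,N_{j-1})_\fq$ has finite length, and we take $a_j\ge1$ so large that $\zeta_j^{a_j}$
annihilates it. Put $g:=g_1\circ\dots\circ g_m$.

\medskip
(a) \ {\it The map $\Ext^\ast_{G_1}(Q,N_m)_\fq\lra\Ext^\ast_{G_1}(Q,N)_\fq$ induced by $g$ is surjective.}

\smallskip\noindent
By the choice of $a_j$ and the long exact sequence, each $g_j$ induces a surjection. \ $\Diamond$

\medskip
(b) \ {\it If $Q'$ has a filtration with at most $m$ factors, all of them layers, then $g$ induces zero on
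$\Ext^\ast_{G_1}(Q',-)$.}

\smallskip\noindent
Let $Y$ be a layer. The sequence $\zeta_1^{a_1},\dots,\zeta_m^{a_m}$ is regular on $S$. By induction on $j$, the element
$\zeta_j^{a_j}$ acts injectively on $\Ext^\ast_{G_1}(Y,N_{j-1})$, and $\Ext^\ast_{G_1}(Y,N_j)$ is a shift of
\[ \Ext^\ast_{G_1}(Y,N)\otimes_SS/(\zeta_1^{a_1},\dots,\zeta_j^{a_j}). \]
Hence each $g_j$ induces zero on $\Ext^\ast_{G_1}(Y,-)$. Given $f:Q'\lra N_m[i]$, the composite of $f$ with $g_m$ thus
vanishes on the lowest layer of $Q'$ and factors through the quotient by that layer. Repeating this with
$g_{m-1},\dots,g_1$ proves the claim. \ $\Diamond$

\medskip
Together, (a) and (b) show that the restriction map
\[ F_\fq\cong\Ext^\ast_{G_1}(Q,N)_\fq\lra\Ext^\ast_{G_1}(Q_j,N)_\fq \]
is zero whenever $c+1-j\le m$. If $m>c$, we could take $j=0$ and would get $F_\fq=(0)$. Thus $m=c$, and $D$ is an orbital
variety. Taking $j=1$, we see that
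\[ \Ext^\ast_{G_1}(Q/Q_1,N)_\fq\lra F_\fq \]
is surjective. By Lemma \ref{TF1} and (E1), its source has the parity of $d(\lambda)-c$. \end{proof}

\subsection{The main result}
In conjunction with Proposition \ref{AC2}, the next result proves the first theorem of the introduction.

\begin{Theorem}\label{BV2} We have $\cV(Z(\lambda))=C_\lambda$. Moreover, there is an even complex $N$ with
$\supp E_\lambda(T_0^\mu N)=C_\lambda$. \end{Theorem}

\begin{proof} If $x\in W_p$ and $x\cdot\mu$ is dominant, then so is $x\cdot0$, and
$\nabla(x\cdot\mu)\cong T_0^\mu\nabla(x\cdot0)$ by \cite[(II.7.11)]{Ja2}. Proposition \ref{EC2} therefore implies that
$\cD_\lambda$ is generated by the complexes $T_0^\mu N$ with $N$ even. By Lemma \ref{W1}(2), the non-empty variety
$\cV(Z(\lambda))$ is the union of the supports of the corresponding modules $F=E_\lambda(T_0^\mu N)$.

Suppose that $F\ne(0)$. By Proposition \ref{BV1}, the components of $\supp F$ are exactly those orbital varieties $D$ of
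$\cO_\lambda$ for which $e_D(F)\ne0$. Proposition \ref{W2} gives $e_D(F)=a\,m_D$ with $a$ independent of $D$, and $a\ne0$
because $\supp F$ has a component. Hence $\supp F$ is the union of the $D$ with $m_D\ne0$. By Proposition \ref{AC2}, this
union is $C_\lambda$. \end{proof}

\begin{Corollary}\label{BV3} Suppose that $\Psi_\lambda^+=\{\beta\}$, with $\beta=\sum_{\alpha\in\Sigma}n_\alpha\alpha$.
Then $\cV(Z(\lambda))$ is the union of the hyperplanes $\fu_{\{\alpha\}}\subseteq\fu$ for which $n_\alpha\ne0$.
\end{Corollary}

\begin{proof} The non-regular elements of $\fu$ form the union of the hyperplanes $\fu_{\{\alpha\}}$ with
$\alpha\in\Sigma$. Each orbital variety of $\cO_\lambda$ is thus one of them. The Joseph polynomial of $\fu_{\{\alpha\}}$
is $\alpha$, so its coefficient in Proposition \ref{AC2} is $n_\alpha$. \end{proof}

\begin{Example} Let $G=\SL(4)$, and let $a,b$ be distinct residue classes modulo $p$. Consider weights $\lambda$ such that
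the coordinates of $\lambda+\rho$ reduce to a permutation of $(a,a,b,b)$. They all belong to one block of $G_1$, and
$\overline{\cO}_\lambda=\{x \ ; \ x^2=0\}$. The orbital varieties are
\[ D_1=\{x_{12}=x_{34}=0\} \quad\text{and}\quad D_2=\{x_{23}=x_{12}x_{24}+x_{13}x_{34}=0\}, \]
with $J_{D_1}=\alpha_1\alpha_3$ and $J_{D_2}=\alpha_2(\alpha_1+\alpha_2+\alpha_3)$. Since
$(\alpha_1+\alpha_2)(\alpha_2+\alpha_3)=J_{D_1}+J_{D_2}$, the patterns $(a,a,b,b)$, $(a,b,b,a)$ and $(a,b,a,b)$ give the
support varieties $D_1$, $D_2$ and $D_1\cup D_2$, respectively. \end{Example}

\section{Parabolic Subgroups and Higher Frobenius Kernels}\label{S:PS}
Let $P\supseteq B$ be a parabolic subgroup with Levi factor $L\supseteq T$, and let $\Psi_L$ and $W_L$ be the root system
and the Weyl group of $L$. For an $L$-dominant weight $\lambda$, we inflate the Weyl module $\Delta_L(\lambda)$ to $P$ and
put
\[ Z_P(\lambda):=\Dist(G_1)\otimes_{\Dist(P_1)}\Delta_L(\lambda). \]
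For $P=G$, the next theorem is a reformulation of the result of \cite{NPV}, whose upper bound we have used in Lemma
\ref{W1}.

\begin{Theorem}\label{PS1} We have $\cV(Z_P(\lambda))=P\cdot C_\lambda=\As(P\cdot t_\lambda)$. \end{Theorem}

\begin{proof} Put $b:=|\Psi_\lambda^+\cap\Psi_L|$.

\medskip
(a) \ {\it The variety $P\cdot C_\lambda$ equals $\As(P\cdot t_\lambda)$ and has pure dimension
$\dim(P\times^BC_\lambda)-b$. It is unchanged if $\lambda$ is replaced by an element of $W_L\cdot\lambda+pX(T)$.}

\smallskip\noindent
As $P/B$ is complete, $P\cdot t_\lambda$ is closed in $\fg$, and its closure in $\PP(\fg\oplus k)$ is
$P\cdot\overline{B\cdot t_\lambda}$. This gives the equality. As in Proposition \ref{AC2}, the dimension of
$P\cdot t_\lambda$ is the number of roots of $P$ outside $\Psi_\lambda$, namely $n-c(\lambda)+\dim P/B-b$. Finally,
$w(t_\lambda)$ is an admissible choice of $t_{w\cdot\lambda+p\gamma}$, and it lies in $P\cdot t_\lambda$ for $w\in W_L$.
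\ $\Diamond$

\medskip
Let $M$ be a complex of $G$-modules. For a complex $V$ of $P$-modules and $\tau\in X(T)$ we put
\[ H(V):=\HH^\ast(P_1,M\otimes V) \quad\text{and}\quad I(\tau):=R\ind_B^Pk_{-\tau}. \]
If $\tau$ is $L$-dominant, then $I(\tau)\cong\Delta_L(\tau)^\ast$ by Kempf's theorem, so that
$H(I(\tau))\cong\Ext^\ast_{G_1}(Z_P(\tau),M)$.

After removing the Frobenius twist, $E_\tau(M)$ is a $B$-equivariant $k[\fu]$-module. It defines a coherent sheaf
$\cF_\tau=\cF_\tau^\ev\oplus\cF_\tau^\od$ on $P\times^B\fu$. We use the spectral sequence
\[ (\ast)\qquad R^i\ind_{B/B_1}^{P/P_1}\HH^j(B_1,M\otimes k_{-\tau})\ \Longrightarrow\ \HH^{i+j}(P_1,M\otimes I(\tau)) \]
of \cite{AJ}, see \cite[(I.6.12)]{Ja2}. It is compatible with cup products, hence $R$-linear, and its $i$-th column is
the $R$-module $\HH^i(P\times^B\fu,\cF_\tau)$.

\medskip
(b) \ {\it We have $\supp H(I(\tau))\subseteq P\cdot C_\tau$ for all $\tau$ and $M$. In particular,
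$\cV(Z_P(\lambda))\subseteq P\cdot C_\lambda$.}

\smallskip\noindent
By Theorem \ref{BV2}, the sheaf $\cF_\tau$ is supported on $P\times^BC_\tau$. The map $P\times^B\fu\lra\cN$ is projective,
so the columns of $(\ast)$ are finitely generated and supported on $P\cdot C_\tau$. For the last claim, let $M$ run through
the simple $G$-modules with restricted highest weight. \ $\Diamond$

\medskip
From now on, $M=T_0^\mu N$ with $N$ as in Theorem \ref{BV2}. We fix a component $D$ of $P\cdot C_\lambda$ and define
\[ f(\gamma):=e_D\bigl(H(I(\lambda+p\gamma))\bigr)\qquad(\gamma\in X(T)). \]

(c) \ {\it The function $f$ is a non-zero polynomial of degree at most $b$.}

\smallskip\noindent
We have $\cF_{\lambda+p\gamma}\cong\cF_\lambda\otimes\cL_\gamma$, where $\cL_\gamma$ is pulled back from the line bundle on
$P/B$ with fiber $k_{-\gamma}$. Localize $(\ast)$ at the generic point $\xi$ of $D$. This shows that $f(\gamma)$ is the
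difference of the Euler characteristics of $\cF_\lambda^\ev\otimes\cL_\gamma$ and $\cF_\lambda^\od\otimes\cL_\gamma$ over
the local ring of $\xi$. There the sheaves are supported on the fiber of $P\times^BC_\lambda$ over $\xi$. By (a), this
fiber is projective of pure dimension $b$, and its generic points are generic points of $P\times^BC_\lambda$.

By Snapper's theorem \cite[Chap.~I]{Kl}, $f$ is a polynomial of degree at most $b$. The bundle $\cL_\rho$ is ample on the
fiber. The coefficient of $m^b/b!$ in $f(m\rho)$ is the sum of the $\cL_\rho$-degrees of the components of the fiber, each
multiplied by the generic length of $\cF_\lambda^\ev$ minus that of $\cF_\lambda^\od$. By Proposition \ref{BV1}, these
multipliers are non-zero and of the same sign. Hence $f\ne0$. \ $\Diamond$

\medskip
(d) \ {\it If $\langle\lambda+p\gamma+\rho,\alpha^\vee\rangle=0$ for some $\alpha\in\Psi_L$, then $f(\gamma)=0$.}

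\smallskip\noindent
By the linkage principle for $L$, every composition factor $V$ of the cohomology of $I(\lambda+p\gamma)$ lies in the
triangulated category generated by the $I(\tau)$ with $\tau\in W_L\cdot\lambda+pX(T)$ dominant for $L$. By (a) and (b),
$H(V)$ has finite length at $\xi$. Since $e_D\circ H$ is additive, $f(\gamma)$ is the alternating sum of the numbers
$e_D(H(V))$ over these factors. By Weyl's formula, the Euler character of $I(\lambda+p\gamma)$ is zero, so the factors
cancel. \ $\Diamond$

\medskip
For $\alpha\in\Psi_\lambda^+\cap\Psi_L$, the weights $\gamma$ occurring in (d) are Zariski dense in an affine hyperplane,
because $p$ divides $\langle\lambda+\rho,\alpha^\vee\rangle$ and $\alpha^\vee$ maps $X(T)$ onto $\ZZ$. These $b$ hyperplanes
are distinct. Thus (c) and (d) give
\[ f(\gamma)=a\prod_{\alpha\in\Psi_\lambda^+\cap\Psi_L}\langle\lambda+p\gamma+\rho,\alpha^\vee\rangle \]
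with $a\ne0$. As $\lambda$ is $L$-dominant, we get $f(0)\ne0$. Hence $D$ lies in the support of
$\Ext^\ast_{G_1}(Z_P(\lambda),M)$, and therefore in $\cV(Z_P(\lambda))$. \end{proof}

We close with the baby Verma modules $Z_r(\lambda):=\Dist(G_r)\otimes_{\Dist(B_r)}k_\lambda$. In the terminology of
\cite{FR}, the weights of {\it depth} $r$ are those of the form $\lambda=(p^{r-1}-1)\rho+p^{r-1}\lambda'$ with
$\Psi_{\lambda'}\ne\Psi$.

\begin{Corollary}\label{PS2} If $\lambda$ has depth $r$, then the iterated Frobenius homomorphism $G_r\lra G_1$ identifies
the support variety of the $G_r$-module $Z_r(\lambda)$ with $\As(B\cdot t_{\lambda'})$. \end{Corollary}

\begin{proof} By \cite[(6.2)]{FR}, this homomorphism induces an isomorphism from the support variety of $Z_r(\lambda)$ onto
$\cV(Z(\lambda'))$. Now apply Theorem \ref{BV2}. \end{proof}

\end{document}
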